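\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{fac}{Fact}[section]
\newtheorem{lem}[fac]{Lemma}
\newtheorem{prop}[fac]{Proposition}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{lems}[thms]{Lemma}
\newtheorem{cors}[thms]{Corollary}
\theoremstyle{definition}
\newtheorem{ttt}[fac]{}
\newtheorem{defi}[fac]{Definition}
\newtheorem{ttts}[thms]{}
\theoremstyle{remark}
\newtheorem{rem}[fac]{Remark}
\newtheorem{notas}[thms]{Notation}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
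\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\area}{area}

\title[$K3$ surfaces of Picard rank one]{On the fields of definition of $K3$~surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{ttt}
This note shows that $K3$ surfaces of geometric Picard rank $1$ and degree $2d$ exist over number fields whose degree is essentially linear in~$d$. Let $\delta(d)$ be the least degree of a number field over which there is such a surface. We prove that, for every $d\geq 2$,
$$\delta(d)\leq C^{\omega(d)}\, d .$$
Here $C$ is an absolute constant and $\omega(d)$ is the number of distinct prime divisors of~$d$. In particular, $\delta(d)\ll_\varepsilon d^{1+\varepsilon}$, and $\delta(d)\leq Cd$ when $d$ is a prime power. The precise statement is Theorem~\ref{main}.
\end{ttt}

\begin{ttt}
The polarized $K3$ surfaces of Picard rank $>1$ fill countably many divisors in the moduli space, so it is not obvious that any algebraic point avoids them. Over which number fields this happens is a well-known open problem, see \cite[Chapter~17]{Hu} and \cite[Question~1]{AS}.

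One has $\delta(d)=1$ for $d\leq 5$, by work of T.~Terasoma~\cite{Te}, R.~van Luijk~\cite{vL}, A.-S.~Elsenhans and J.~Jahnel~\cite{EJ1}, and V.~de Vries~\cite{dV}; see also~\cite{AS}. For arbitrary $d$, J.~Ellenberg~\cite{El} proved that $\delta(d)$ is finite. His argument has three steps.
\begin{itemize}
\item[i)] Over the moduli space with a level structure, the $l$-adic monodromy on primitive cohomology is large.
\item[ii)] Map this space to projective space by a generically finite map. Hilbert's irreducibility theorem yields a point at which the Galois image is still large.
\item[iii)] Divisor classes have finite Galois orbits. Hence the Picard rank at that point is~$1$.
\end{itemize}
The degree of the resulting field is governed by the degree of the map in step~ii). For $d>61$, the moduli space is of general type~\cite{GHS}. A conjecture of I.~R.~Shafarevich~\cite{Sha} predicts that $\delta(d)\to\infty$.
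\end{ttt}

\begin{rem}
We are not aware of a bound for $\delta(d)$ in the literature. The closest result is due to D.~Agostini, I.~Barros, and K.-W.~Lai~\cite{ABL}. They bound the degree of irrationality of the complex moduli space by $O_\varepsilon(d^{14+\varepsilon})$, and by $O_\varepsilon(d^{10+\varepsilon})$ along certain series of degrees. Even if their maps descend to~$\bbQ$, step~ii) applied to them gives only these exponents.
\end{rem}

\begin{ttt}
{\bf The method.}
We replace the $19$-dimensional moduli space by a curve in it. Along this curve, the primitive cohomology is a vector space of dimension $3$ over a totally real field $F$ of degree~$7$. The algebraic classes form an $F$-subspace. This forces Picard rank $1$ at all points except those with complex multiplication.

The work lies in making the genus of the curve small. We choose $F$, depending on~$d$, of discriminant $d^{o(1)}$ and such that every prime divisor $p$ of $d$ splits completely. We then construct the lattice in such a way that a level structure of the order of $p^{v_p(d)}$ is needed at only one of the seven primes above~$p$.
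\end{ttt}

\begin{rem}
Real multiplication on $K3$ surfaces goes back to Yu.~Zarhin~\cite{Za}. Families with real multiplication, including one-dimensional ones, were constructed from trace forms by B.~van Geemen~\cite{vG} and by E.~Bayer-Fluckiger, B.~van Geemen, and M.~Sch\"utt~\cite{BGS}. What is new here is the control of the level, uniformly in~$d$. A restriction on Picard ranks that comes from the Galois action, instead of a field of endomorphisms, is used in~\cite{EJ2}.
\end{rem}

\begin{rem}
Our result is an upper bound only. We do not determine the set of all $d$ with $\delta(d)=1$, and we prove no lower bound for~$\delta(d)$.
\end{rem}

\section{Primitive cohomology as a vector space over a number field}

\begin{ttt}
\label{conv}
To a quadratic form $q$ we associate $b(x,y)=q(x+y)-q(x)-q(y)$. Determinants and dual lattices refer to~$b$. A lattice is \emph{integral} if $q$ takes integral values on it, and \emph{maximal} if it is maximal with this property. In a quadratic space over~$\bbQ_p$, every integral lattice lies in a maximal one, and all maximal lattices are isometric~\cite[82:18 and 91:2]{OM}.

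The primitive cohomology of a polarized $K3$ surface of degree $2d$ is the lattice
$$\Lambda_d=U^2\oplus E_8(-1)^2\oplus\bbZ e,\qquad q(e)=-d,$$
where $U$ is the hyperbolic plane. It has signature $(2,19)$ and determinant~$-2d$, and it is the only lattice in its genus~\cite[Corollary~1.13.3]{Ni}. For every prime~$p$, one has $\Lambda_d\otimes\bbZ_p\cong U^{10}\oplus\bbZ_pe$. This lattice is maximal when $p^2\nmid d$.
\end{ttt}

\begin{ttt}
Let $K_d\subset\SO(\Lambda_d\otimes\widehat\bbZ)$ be the subgroup acting trivially on $\Lambda_d^\vee/\Lambda_d$. Write $\Sh_d$ for the Shimura variety of $\SO(\Lambda_d)$ of level~$K_d$, with its canonical model over~$\bbQ$. Let $M_d$ be the coarse moduli space of primitively polarized $K3$ surfaces of degree~$2d$. Let $\widetilde M_d\to M_d$ be the cover, of degree at most two, obtained by trivializing the determinant of the primitive cohomology.
\end{ttt}

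\begin{fac}[J.~Rizov \cite{Ri}, K.~Madapusi Pera \cite{MP}; see also \cite{OS}]
\label{period}
The period map is an open immersion $\widetilde M_d\to\Sh_d$, defined over~$\bbQ$. Its image consists of the points whose Hodge structure has no integral Hodge class of self-intersection~$-2$.
\end{fac}

\begin{lem}
\label{descent}
Let $d\geq2$ and let $L\subset\bbC$ be a number field. Let $x\in\Sh_d(L)$ be a point whose Hodge structure has no non-zero Hodge class. Then the corresponding $K3$ surface has a model $X$ over an extension of $L$ of degree at most~$24$, with a line bundle $H$ such that $H^2=2d$ and $\Pic(X_{\Qbar})=\bbZ H$.
\end{lem}

\begin{proof}
By Fact~\ref{period}, $x$ yields an $L$-rational point of~$M_d$. The corresponding surface has Picard rank~$1$. As $d\geq2$, its automorphism group is trivial~\cite[Corollary~15.2.12]{Hu}. Hence the isomorphisms with its conjugates over $L$ are unique and form a descent datum. This gives a model over~$L$.

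The obstruction to descending the ample generator to a line bundle lies in~$\Br(L)$. It vanishes over the residue field of every closed point of the surface. Since the second Chern class is a zero-cycle of degree~$24$, the obstruction is killed by~$24$. Over a number field, such a class is split by an extension of degree at most~$24$.
\end{proof}

\begin{ttt}
\label{curve}
{\bf Shimura curves.}
Let $F\subset\bbR$ be a totally real field of degree $7$ and discriminant~$D$. Denote its embeddings by $\sigma_1=\mathrm{id},\sigma_2,\ldots,\sigma_7$. Let $B$ be a quaternion algebra over $F$ that is split at $\sigma_1$ and ramified at $\sigma_2,\ldots,\sigma_7$. For a totally positive $c\in F$, put
$$V=\{x\in B\mid\trd x=0\},\qquad Q(x)=-c\nrd x,\qquad q=\Tr_{F/\bbQ}\circ\, Q .$$
The form $Q$ has signature $(2,1)$ at $\sigma_1$ and is negative definite at the other real places. Thus $(V,q)$ is a rational quadratic space of signature $(2,19)$.

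The $\bbQ$-group $G$ with $G(\bbQ)=B^\times/F^\times$ acts faithfully on $V$ by conjugation. This identifies it with the Weil restriction of $\SO(V,Q)$. Let $\mathcal D$ be the set of all lines $\bbC\xi\subset V\otimes_{F,\sigma_1}\bbC$ with $q(\xi)=0$ and $b(\xi,\overline\xi)>0$. It is a union of two half planes. Each $\xi$ defines a Hodge structure of $K3$ type on~$V$.

The pair $(G,\mathcal D)$ is a Shimura datum of abelian type with reflex field~$F$. For a compact open subgroup $K\subset G(\bbA_f)$, let $S_K$ be the canonical model over $F$ of
$$G(\bbQ)\backslash \big(\mathcal D\times G(\bbA_f)/K\big).$$
As $B$ is a division algebra, $S_K$ is a smooth projective curve. It may be disconnected. By $\area(S_K)$ we mean the total hyperbolic area of~$S_K(\bbC)$.
\end{ttt}

\begin{lem}
\label{hodge}
If the Hodge structure defined by $\xi\in\mathcal D$ has a non-zero Hodge class, then $\xi$ is a special point.
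\end{lem}

\begin{proof}
A vector $x\in V$ is a Hodge class if and only if $\sigma_1(x)$ is orthogonal to~$\xi$. In particular, the Hodge classes form an $F$-subspace. If $x\neq0$ is such a class, then $\sigma_1(x)$ is orthogonal to a positive plane in a space of signature $(2,1)$. Hence $Q(x)\neq0$, and $\xi$ lies in the complexification of the binary $F$-space~$x^\perp$. The homomorphism defining the Hodge structure therefore factors through the Weil restriction of $\SO(x^\perp)$, which is a torus.
\end{proof}

\begin{defi}
Let $T\subset V$ be a $\bbZ$-lattice and $K\subset G(\bbA_f)$ a compact open subgroup. We call $(T,K)$ \emph{adapted to~$d$} if $(T,q)\cong\Lambda_d$, the group $K$ preserves $T\otimes\widehat\bbZ$, and $K$ acts trivially on $T^\vee/T$ and on~$T/3T$.
\end{defi}

\begin{prop}
\label{points}
Suppose that $(T,K)$ is adapted to $d\geq2$. Then there are infinitely many polarized $K3$ surfaces of degree $2d$ and geometric Picard rank~$1$, pairwise non-isomorphic over~$\Qbar$, each of which is defined over a number field of degree at most $27\area(S_K)$.
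\end{prop}

\begin{proof}
The inclusion $G\subset\SO(V,q)$ is a morphism of Shimura data that maps $K$ into~$K_d$. It induces a morphism $S_K\to\Sh_d\otimes F$ over~$F$ \cite[Corollaire~5.4]{De}. This morphism is non-constant on every component, so it has finite fibres.

Each component of $S_K(\bbC)$ is the quotient of a half plane by a group that acts faithfully on a lattice in $V$ and trivially on this lattice modulo~$3$. By Minkowski's lemma, the group is torsion-free. Thus every component has genus at least~$2$.

Let $S$ be an irreducible component of $S_K$ over~$F$, let $F'$ be its field of constants, and let $g$ be its genus. By the Gauss--Bonnet formula,
$$2\pi\,[F':F]\,(2g-2)\leq\area(S_K).$$
The quotient of two independent regular differentials is a non-constant function on~$S$ of degree at most $2g-2$ over~$F'$. Its fibres over $F'$-rational points provide infinitely many points of $S$ whose degree over $\bbQ$ is at most $7\area(S_K)/2\pi$.

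A Shimura variety of abelian type has only finitely many special points of bounded degree over~$\bbQ$ \cite[\S3]{OS}. We discard these. By Lemma~\ref{hodge}, Lemma~\ref{descent} applies to the images of all the remaining points. Finally, $24\cdot7/2\pi<27$.
\end{proof}

\begin{lem}
\label{area}
Let $\calO\subset B$ be a maximal order and $K^0\subset G(\bbA_f)$ the image of $(\calO\otimes\widehat\bbZ)^\times$. For every open subgroup $K\subset K^0$,
$$\area(S_K)\ll D^{5/2}\,[K^0:K]\prod_{\pp}(N\pp-1).$$
The product runs over the finite primes at which $B$ ramifies, and the implied constant is absolute.
\end{lem}

\begin{proof}
Since $G(\bbQ)$ acts faithfully on~$\mathcal D$, we have $\area(S_K)=[K^0:K]\area(S_{K^0})$. By strong approximation, the number of components of $S_{K^0}(\bbC)$ is at most the narrow class number of~$F$. By Minkowski's bound, this is at most $2^7$ times the number of ideals of norm $\leq\sqrt D$, and therefore at most $2^7D\,\zeta_F(2)$.

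Each component is covered by the quotient of a half plane by the group of units of reduced norm~$1$ in some maximal order. By Shimizu's formula \cite[Chapitre~IV, \S1]{Vi}, this quotient has area
$$\frac{8\pi\,\zeta_F(2)\,D^{3/2}}{(4\pi^2)^7}\prod_\pp(N\pp-1).$$
It remains to note that $\zeta_F(2)\leq\zeta(2)^7$.
\end{proof}

\section{The construction}

\subsection{Formulation}

\begin{thms}
\label{main}
There is an absolute constant $C$ with the following property. For every $d\geq2$, there are infinitely many pairs $(X,H)$, pairwise non-isomorphic over~$\Qbar$, such that
\begin{itemize}
\item[a)] $X$ is a $K3$ surface over a number field of degree at most $C^{\omega(d)}d$,
\item[b)] $H$ is an ample line bundle on $X$ with $H^2=2d$ and $\Pic(X_{\Qbar})=\bbZ H$.
\end{itemize}
\end{thms}

\begin{cors}
Let $\varepsilon>0$ and let $n$ be sufficiently large. Then, for every $d$ with $2\leq d\leq n^{1-\varepsilon}$, the lattice $\langle2d\rangle$ is the geometric Picard lattice of infinitely many $K3$ surfaces over number fields of degree at most~$n$. The same holds for every prime power $d\leq n/C$.
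\end{cors}

\begin{proof}
This follows from the theorem, as $C^{\omega(d)}\ll_\varepsilon d^{\varepsilon}$.
\end{proof}

\begin{notas}
Write $d=d_0k^2$ with $d_0$ squarefree, and put $r=\omega(d)\geq1$. From now on, all implied constants are absolute.
\end{notas}

\subsection{The field}

\begin{lems}
\label{field}
There is a cyclic field $F$ of degree $7$ in which every prime divisor of $d$ splits completely and whose discriminant is $D=(l_1l_2)^6$, for two distinct primes $l_1,l_2\equiv1\pmod7$ with $l_1,l_2\ll8^r$.
\end{lems}

\begin{proof}
Consider the first $7^r+1$ primes $l\equiv1\pmod7$ that do not divide~$d$. By the prime number theorem for arithmetic progressions, they are $\ll8^r$. For each of them, choose a Dirichlet character $\chi_l$ modulo $l$ of order~$7$. By the pigeonhole principle, two of these characters, $\chi_{l_1}$ and $\chi_{l_2}$, agree at all $r$ prime divisors of~$d$. Let $F$ be the field belonging to $\chi_{l_1}\overline\chi_{l_2}$. The conductor-discriminant formula gives the value of~$D$.
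\end{proof}

\begin{ttts}
The field $F$ is totally real and tamely ramified, and $D$ is a square. For every prime~$p$, fix a prime $\pp(p)$ of $F$ above~$p$. Put $\nn=\prod_{p\mid d_0}\pp(p)$. This ideal has norm~$d_0$.
\end{ttts}

\begin{lems}
\label{scalar}
There are a positive integer $m\leq8^7D^4$ and a totally positive $c\in F$ such that $N(c)=d_0m^8$ and $v_\pp(c)=v_\pp(\nn)$ for all $\pp\nmid m$.
\end{lems}

\begin{proof}
By Minkowski's theorem, there is a non-zero $\alpha\in\nn$ with $|N(\alpha)|\leq d_0\sqrt D$. We have to correct its signs.

The successive minima of $\calO_F\subset\bbR^7$ for the maximum norm are at least~$1$, and their product is at most~$\sqrt D$. Hence each is at most~$\sqrt D$, and every point of $\bbR^7$ is within $\frac72\sqrt D$ of~$\calO_F$. Approximating a vector with entries $\pm4\sqrt D$, we find $\gamma\in\calO_F$ that has the same signs as $\alpha$ and satisfies $|\sigma_i(\gamma)|\leq8\sqrt D$ for all~$i$.

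The integral ideal $\alpha\gamma\,\nn^{-1}$ has norm $m=N(\alpha\gamma)/d_0\leq8^7D^4$. Take $c=m\alpha\gamma$.
\end{proof}

\begin{ttts}
We call a prime $p$ \emph{bad} if it divides $2Dm$, and \emph{good} otherwise. Let $P$ be the product of the bad primes. Then
\begin{equation}
\label{small}
D\ll8^{12r}\qquad\text{and}\qquad P\ll D^5 .
\end{equation}
\end{ttts}

\subsection{The quadratic space}

\begin{ttts}
We use a theorem of J.~Milnor \cite[Theorem~2.3]{Mi}. Let $E$ be a finite extension of~$\bbQ_p$. If two quadratic spaces over $E$ have the same dimension and determinant but are not isometric, then their trace forms over $\bbQ_p$ are not isometric either.
\end{ttts}

\begin{lems}
\label{algebra}
There is a quaternion algebra $B$ as in~\ref{curve} with the following properties.
\begin{itemize}
\item[a)] Every finite prime at which $B$ ramifies is of the form $\pp(p)$, where $p$ is bad or divides~$d_0$.
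\item[b)] For every prime $p$, the space $(V,q)\otimes\bbQ_p$ is isometric to $\Lambda_{d_0}\otimes\bbQ_p$.
\end{itemize}
\end{lems}

\begin{proof}
For any $B$, the form $Q$ has determinant $-2c$ modulo squares. Hence $q$ has determinant $D^3N(-2c)$. Modulo squares, this is $-2d_0$, the determinant of~$\Lambda_{d_0}$.

If $B$ splits at all primes above~$p$, then $(V,q)\otimes\bbQ_p$ is the space $W_p$ given by the trace of the form $c(x^2+yz)$ on $(F\otimes\bbQ_p)^3$. If $B$ ramifies at $\pp(p)$ and at no other prime above~$p$, then one summand of $W_p$ is replaced by the trace of an anisotropic ternary form of the same determinant. By Milnor's theorem and Witt cancellation, the result is not isometric to~$W_p$. There are only two spaces over $\bbQ_p$ of dimension $21$ and given determinant. So exactly one of these two choices yields $\Lambda_{d_0}\otimes\bbQ_p$.

Let $\Sigma$ be the set of primes for which it is the second choice. If $p$ is good and $p\nmid d_0$, then $p$ is odd and both $W_p$ and $\Lambda_{d_0}\otimes\bbQ_p$ contain self-dual lattices. Hence they are isometric and $p\notin\Sigma$.

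We claim that $\#\Sigma$ is even. Otherwise, take a prime $p_0\notin\Sigma$. There is an algebra ramified exactly at $\sigma_2,\ldots,\sigma_7$ and at the $\pp(p)$ for $p\in\Sigma\cup\{p_0\}$. Its space $(V,q)$ is isometric to $\Lambda_{d_0}\otimes\bbQ$ at every place except~$p_0$, and not at~$p_0$. This contradicts the product formula for the Hasse invariant.

Consequently, there is an algebra $B$ ramified exactly at $\sigma_2,\ldots,\sigma_7$ and at the $\pp(p)$ for $p\in\Sigma$. It satisfies a) and~b).
\end{proof}

\begin{notas}
Fix this algebra and a maximal order $\calO\subset B$. Write $V_p=V\otimes\bbQ_p=\bigoplus_{\pp\mid p}V_\pp$ and $\calO^0_\pp=\calO_\pp\cap V_\pp$. The group $G(\bbQ_p)$ preserves each~$V_\pp$. Let $K^0=\prod_pK^0_p$ be as in Lemma~\ref{area}.

If $B$ splits at~$\pp$, we identify $\calO_\pp$ with a matrix ring. Then $\calO^0_\pp$ consists of the integral matrices $\left(\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right)$, and $Q=c(x^2+yz)$.
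\end{notas}

\begin{ttts}
\label{goal}
We first treat the squarefree part of~$d$. For every~$p$, we will construct a maximal lattice $T'_p\subset V_p$ and an open subgroup $K'_p\subset K^0_p$ such that the following hold.
\begin{itemize}
\item[i)] $K'_p$ preserves $T'_p$ and acts trivially on $(T'_p)^\vee/T'_p$.
\item[ii)] If $p\mid d$, then there are a prime $\pp\mid p$ and a vector $e\in V_\pp$ with $q(e)=-d_0$ such that $T'_p=\bbZ_pe\oplus M$, an orthogonal sum with $M\cong U^{10}$.
\end{itemize}
By \ref{conv} and Lemma~\ref{algebra}, every maximal lattice in $V_p$ is isometric to $\Lambda_{d_0}\otimes\bbZ_p$. Moreover, if $q(e)=-d_0$, then Witt cancellation shows $e^\perp\cong U^{10}\otimes\bbQ_p$. Thus every maximal lattice in $e^\perp$ is isometric to~$U^{10}$.
\end{ttts}

\subsection{The good primes}

\begin{ttts}
\label{good1}
Let $p$ be good with $p\nmid d_0$. Then $p$ is odd and unramified in~$F$. At the primes above~$p$, the algebra $B$ splits and $c$ is a unit. Hence $T'_p=\bigoplus_{\pp\mid p}\calO^0_\pp$ is self-dual, and we take $K'_p=K^0_p$.

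If $p\mid d$, then $F_\pp=\bbQ_p$ for $\pp\mid p$. Let $e\in\calO^0_\pp$ have the coordinates $(x,y,z)=(0,1,-d_0/c)$. As $b(e,e)=-2d_0$ is a unit, $e$ splits off with a self-dual complement. This gives~ii).
\end{ttts}

\begin{ttts}
\label{good2}
Let $p$ be good with $p\mid d_0$, and put $\pp=\pp(p)$. Then $F_\pp=\bbQ_p$ and $v_\pp(c)=1$. At the six other primes $\pp'\mid p$, the lattice $\calO^0_{\pp'}$ is self-dual. We define a lattice $L\subset V_\pp$ as follows.
\begin{itemize}
\item[a)] If $B$ splits at~$\pp$, let $L$ be given by $x,z\in\bbZ_p$ and $y\in p^{-1}\bbZ_p$. This is the trace zero part of the dual of the Eichler order $\left(\begin{smallmatrix}\bbZ_p&\bbZ_p\\p\bbZ_p&\bbZ_p\end{smallmatrix}\right)$. So $L$ is preserved by the units of that order, which have index $p+1$ in~$\calO_\pp^\times$.
\item[b)] If $B$ ramifies at~$\pp$, choose standard generators $i,j$ with $i^2=u$ a non-square unit and $j^2=p$. In the basis $i,\,j/p,\,ij/p$, the form reads
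$$Q=cu\,x^2+\tfrac cp\,(y^2-uz^2).$$
Let $L$ be spanned by this basis. It is the set of all vectors on which $Q$ is integral. So it is preserved by~$\calO_\pp^\times$.
\end{itemize}
In both cases, $L$ is the orthogonal sum of a self-dual binary lattice and a line $\bbZ_pe$ with $v_p(q(e))=1$. Put $T'_p=L\oplus\bigoplus_{\pp'\neq\pp}\calO^0_{\pp'}$. The discriminant group of $T'_p$ has order~$p$. Hence $T'_p$ is maximal, and isometries act on this group by~$\pm1$. We obtain a subgroup $K'_p$ satisfying~i) with
$$[K^0_p:K'_p]\leq2(p+1)\ \text{ in case a)},\qquad[K^0_p:K'_p]\leq2\ \text{ in case b)}.$$

Finally, $T'_p\cong\Lambda_{d_0}\otimes\bbZ_p$. Since $p$ is odd, the Jordan components are unique up to isometry. Therefore $q(e)\in-d_0\,(\bbZ_p^\times)^2$, and ii) holds after rescaling $e$ by a unit.
\end{ttts}

\subsection{The bad primes}

\begin{ttts}
Let $p$ be bad. Here a crude estimate suffices. For $\pp\mid p$, choose an integer $j_\pp$ such that $v_\pp(c)+2j_\pp\in\{0,1\}$, and put
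$$L=\bigoplus_{\pp\mid p}\pp^{j_\pp}\calO^0_\pp .$$
This lattice is integral and stable under~$K^0_p$. We claim that
\begin{equation}
\label{dual}
L^\vee\subset p^{-4}L .
\end{equation}
Indeed, $2\calO_\pp\subset\calO_{F_\pp}\oplus\calO^0_\pp$, and the dual of $\calO_\pp$ under the reduced trace lies in $\pp^{-1}\calO_\pp$. So the dual of $\calO^0_\pp$ lies in $(2\pp)^{-1}\calO^0_\pp$. The scaling by $c$ and $\pp^{j_\pp}$ contributes at most one more factor~$\pp$. Passing to the trace form contributes the different of $F_\pp$, which divides $p$ because $F$ is tamely ramified. This proves~\eqref{dual}.
\end{ttts}

\begin{lems}
\label{bad}
There are $T'_p$ and $K'_p$ as in~\ref{goal} such that $[K^0_p:K'_p]\leq p^{A}$, where $A=12\cdot21^2$.
\end{lems}

\begin{proof}
We first find $T'_p$ with $p^4L\subset T'_p$. If $p\nmid d$, take any maximal lattice containing~$L$.

If $p\mid d$, then $p$ splits completely. Choose $\pp\mid p$ different from $\pp(p)$, so that $B$ splits at~$\pp$. On the $\pp$-component of~$L$, the form is $c'(x^2+yz)$ with $v_p(c')\in\{0,1\}$. The vector $e$ with coordinates $(0,1,-d_0/c')$ lies in $p^{-1}L$ and has $q(e)=-d_0$. Let $M$ be a maximal lattice in $e^\perp$ that contains $L\cap e^\perp$, and put $T'_p=\bbZ_pe\oplus M$. This lattice is isometric to $\Lambda_{d_0}\otimes\bbZ_p$. So it is maximal, and ii) holds.

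Write $w\in L$ as $w=\lambda e+w'$ with $w'\perp e$. Since $b(w,e)\in p^{-1}\bbZ_p$ and $v_p(2d_0)\leq2$, we have $\lambda\in p^{-3}\bbZ_p$. Then $p^4\lambda e\in\bbZ_p\,pe\subset L$, and so $p^4w'\in L\cap e^\perp\subset M$. Hence $p^4w\in T'_p$.

In both cases, \eqref{dual} now shows
$$p^4L\subset T'_p\subset(T'_p)^\vee\subset p^{-8}L .$$
Let $K'_p\subset K^0_p$ be the subgroup acting trivially on $L/p^{12}L$. Its index is at most~$p^A$. For $g\in K'_p$, we have $(g-1)(T'_p)^\vee\subset p^4L\subset T'_p$. This gives~i).
\end{proof}

\subsection{The square part of the degree}

\begin{lems}
\label{square}
Let $p\mid k$ and $s=v_p(k)$. There are a lattice $T_p\subset V_p$ isometric to $\Lambda_d\otimes\bbZ_p$ and an open subgroup $K_p\subset K'_p$ of index at most $2p^{2s}$ that preserves $T_p$ and acts trivially on $T_p^\vee/T_p$.
\end{lems}

\begin{proof}
With $\pp$, $e$, and $M$ as in~\ref{goal}.ii), put $T_p=\bbZ_p\,ke\oplus M$. This lattice is isometric to $\Lambda_d\otimes\bbZ_p$. The vector $f=e/(2d_0)$ lies in $(T'_p)^\vee$ and satisfies $b(f,e)=-1$. We have
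$$T_p=\{w\in T'_p\mid b(w,f)\in k\bbZ_p\},$$
and $T_p^\vee/T_p$ is generated by~$f/k$.

Let $K_p\subset K'_p$ be the stabilizer of the class of $f$ in $(T'_p)^\vee/kT'_p$. By the description above, it preserves~$T_p$. For $g\in K_p$, write $gf=f+kw$ with $w\in T'_p$. The equation $q(gf)=q(f)$ gives $b(f,w)=-k\,q(w)$. Hence $w\in T_p$, which means that $g$ fixes $f/k$ modulo~$T_p$.

It remains to bound the orbit of the class of $f$ under~$K'_p$. At this point it is essential that $f$ lies in the three-dimensional space~$V_\pp$. For $g\in K'_p$, property~i) shows that $gf-f$ belongs to
$$T'_p\cap V_\pp=\bbZ_pe\oplus(M\cap V_\pp),$$
and $M\cap V_\pp$ has rank~$2$. Write $gf=f+ae+w$ accordingly. Then $q(gf)=q(f)$ becomes
\begin{equation}
\label{quadric}
a+d_0a^2=q(w).
\end{equation}
The size of the orbit is at most the number of solutions $(a,w)$ of \eqref{quadric} modulo~$p^s$.

Modulo~$p$, there are at most $2p^2$ solutions, and we claim that all of them are smooth points. If $p\mid2d_0$, then the derivative $1+2d_0a$ is a unit. Otherwise, a singular point would have $a=-1/(2d_0)$, and thus $q(w)=-1/(4d_0)\neq0$. But the gradient of $q$ would vanish at~$w$, which forces $2q(w)=0$ by Euler's identity. This proves the claim. By Hensel's lemma, there are at most $2p^{2s}$ solutions modulo~$p^s$.
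\end{proof}

\subsection{The global situation}

\begin{ttts}
\emph{Proof of Theorem~\ref{main}.}
For $p\mid k$, let $T_p$ and $K_p$ be as in Lemma~\ref{square}. For all other~$p$, put $T_p=T'_p$ and $K_p=K'_p$. Then $T_p\cong\Lambda_d\otimes\bbZ_p$ for every~$p$. Next, replace $K_3$ by the subgroup that acts trivially on $T_3/3T_3$. This multiplies its index by at most~$3^{441}$.

For almost all~$p$, we have $T_p=(\calO\cap V)\otimes\bbZ_p$ and $K_p=K^0_p$. Hence the $T_p$ are the completions of a lattice $T\subset V$, and $K=\prod_pK_p$ is open in~$K^0$. The lattice $T$ has signature $(2,19)$ and lies in the genus of~$\Lambda_d$. By~\ref{conv}, it is isometric to~$\Lambda_d$. Thus $(T,K)$ is adapted to~$d$.

We estimate $[K^0:K]\prod_\pp(N\pp-1)$ one rational prime at a time. Here $\pp$ runs over the finite primes at which $B$ ramifies.
\begin{itemize}
\item[i)] A good prime $p\nmid d_0$ contributes $1$, by~\ref{good1}.
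\item[ii)] A good prime $p\mid d_0$ contributes at most $2(p+1)$ if $B$ splits at $\pp(p)$, and at most $2(p-1)$ otherwise, by~\ref{good2}. Both are at most~$4p$.
\item[iii)] A bad prime contributes at most $p^{A+7}$, by Lemmas \ref{algebra} and~\ref{bad}.
\item[iv)] In addition, each $p\mid k$ contributes at most $2p^{2v_p(k)}$, and the prime $3$ contributes at most~$3^{441}$.
\end{itemize}
The product of all these is $\ll8^rP^{A+7}d_0k^2$. Lemma~\ref{area} yields
$$\area(S_K)\ll8^r\,D^{5/2}\,P^{A+7}\,d .$$
By~\eqref{small}, and because $r\geq1$, it follows that $27\area(S_K)\leq C^rd$ for an absolute constant~$C$. Proposition~\ref{points} completes the proof. \qed
\end{ttts}

\end{document}
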